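# A short proof of Zhang's theorems on partially degenerate nonlocal dispersal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang gave two criteria for the existence of a principal eigenvalue of a cooperative nonlocal dispersal system in which some components do not disperse. He also determined the limits of the spectral bound for small and large dispersal rates. We prove all of these results, under the original hypotheses, with three explicit test functions. The only spectral theory we quote is Perron–Frobenius theory for matrices, the spectral radius formula and the Fredholm alternative. All the large-dispersal statements follow from one estimate, which also gives a convergence rate.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^N$ be a bounded domain (open and connected), and let $X=C(\overline\Omega,\mathbb R^l)$ with the maximum norm. Inequalities and absolute values are componentwise. We write $u\gg0$ if every component of $u$ is positive everywhere, and $\mathbf 1=(1,\dots,1)^T$. The spectral bound of a matrix or bounded operator is $s(T)=\max\{\operatorname{Re}\lambda:\lambda\in\sigma(T)\}$.

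Let $M=(m_{ij})$ be a continuous $l\times l$ matrix function on $\overline\Omega$, and let $k_i\ge0$ be continuous on $\overline\Omega\times\overline\Omega$. We assume that for every $x\in\overline\Omega$:

* **(H1)** $M(x)$ is cooperative, that is, its off-diagonal entries are nonnegative.
* **(H2)** $M(x)$ is irreducible. (Every $1\times1$ matrix counts as irreducible.)
* **(H3)** $k_i(x,x)>0$ for all $i$.

Put $\chi_i(x)=\int_\Omega k_i(y,x)\,dy$, which is positive on $\overline\Omega$ by (H3). For rates $d_i\ge0$, define
$$
L_if(x)=\int_\Omega k_i(x,y)f(y)\,dy-\chi_i(x)f(x),\qquad (Pu)_i=d_iL_iu_i+(Mu)_i .
$$
Thus $P=K+A$ on $X$, where
$$
(Ku)_i(x)=d_i\int_\Omega k_i(x,y)u_i(y)\,dy,\qquad A(x)=M(x)-\operatorname{diag}(d_i\chi_i(x)).
$$
The operator $K$ is positive, and it is compact by the Arzelà–Ascoli theorem. Set
$$
H(x)=s(A(x)),\qquad \eta=\max_{\overline\Omega}H,\qquad \kappa=\max_{x\in\overline\Omega}s(M(x)).
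$$
We say that $P$ *has a principal eigenvalue* if $s(P)$ is an isolated eigenvalue of finite algebraic multiplicity with a positive eigenfunction.

Unless stated otherwise, we fix $1\le l_1\le l$ and assume
$$
d_1,\dots,d_{l_1}>0,\qquad d_i=0\ \text{ for } i>l_1 .
$$
Write $\underline d=\min_{i\le l_1}d_i$. The system is *non-degenerate* if $l_1=l$ and *partially degenerate* if $l_1<l$.

Split $u=(u^1,u^2)$ after the first $l_1$ components, and split $M$ accordingly into blocks $M_{11},M_{12},M_{21},M_{22}$. Let $\eta_{22}=\max_x s(M_{22}(x))$. Let $p_i\gg0$ be the solution of $L_ip_i=0$ with $\int_\Omega p_i=1$ (see Corollary 5). For $\gamma>\eta_{22}$, put
$$
B_\gamma=M_{11}+M_{12}(\gamma-M_{22})^{-1}M_{21},\qquad
(\tilde B_\gamma)_{ij}=\int_\Omega (B_\gamma)_{ij}\,p_j,\qquad
\beta(\gamma)=s(\tilde B_\gamma).
$$
By the matrix facts (M1) and (M2) in Section 2, $\tilde B_\gamma$ is cooperative and $\beta$ is continuous and nonincreasing. Let
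$$
\beta_0=\lim_{\gamma\downarrow\eta_{22}}\beta(\gamma)\in(-\infty,+\infty].
$$
If $l_1=l$, the second block is absent, and we set $\eta_{22}=-\infty$ and $B_\gamma=M$. Then $\beta$ is the constant $\tilde\kappa=s\big((\int_\Omega m_{ij}p_j)_{i,j}\big)$.

**Theorem 1** (Zhang [15, Theorems A and B]). *Assume (H1)–(H3).*

1. *If $(\eta-H)^{-1}\notin L^1(\Omega_0)$ for some open set $\Omega_0\subset\Omega$, where $1/0=\infty$, then $P$ has a principal eigenvalue.*
2. *For arbitrary rates $d_i\ge0$, we have $s(P)\to\kappa$ as $\max_i d_i\to0$.*
3. *If $\beta_0>\eta_{22}$, there is a unique $\gamma^*>\eta_{22}$ with $\beta(\gamma^*)=\gamma^*$. Moreover, $s(P)\to\gamma^*$ as $\underline d\to\infty$, and $P$ has a principal eigenvalue whenever $\underline d$ is large enough. This applies in particular when $l_1=l$, with $\gamma^*=\tilde\kappa$.*
4. *If $\beta_0\le\eta_{22}$, then $s(P)\to\eta_{22}$ as $\underline d\to\infty$.*

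In the numbering of [15], part 1 is A(i) and part 2 is B(i). Part 3 comprises A(ii), B(ii) and B(iii)(a), and part 4 is B(iii)(b).

### Previous work

For scalar equations, the non-integrability criterion goes back to Coville [4]; see also Shen and Zhang [9]. The scalar limits for small and large rates appear in Yang, Li and Ruan [14].

For non-degenerate systems, Bao and Shen [1] proved existence criteria. Lin and Wang [8] and Feng, Li, Ruan and Xin [6] studied limits in the dispersal rates. Collatz–Wielandt formulas and further existence criteria are in [7, 10, 11, 13].

The shortest proof I know of the non-integrability criterion for systems is that of Wang and Zhang [11, Proposition 2.1]. It bounds a local integral of $\operatorname{tr}(\lambda-A(x))^{-1}$ by a multiple of $\sum_i1/d_i$, so it needs every component to disperse.

For the general partially degenerate theorem I know only the proof in [15]. It takes more than twenty lemmas and quotes the non-degenerate criterion.

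### What is new

The contribution is the proof. Its main step is the following estimate.

**Theorem 2.** *Assume (H1)–(H3) and fix $\gamma>\eta_{22}$. There are constants $C$ and $d_0$, independent of the rates, such that $\underline d\ge d_0$ implies $\eta\le\gamma$ and*
$$
\min\{\gamma,\beta(\gamma)\}-\frac C{\underline d}\ \le\ s(P)\ \le\ \max\{\gamma,\beta(\gamma)\}+\frac C{\underline d}. \tag{1}
$$

The estimate holds whether or not $P$ has a principal eigenfunction. This is why it covers the non-degenerate case and both sides of the threshold at once. The two proofs compare as follows.

| Step | In [15] | Here |
|---|---|---|
| $s(P)>\eta$ gives a principal eigenvalue | Essential spectrum, Nussbaum's generalized Krein–Rutman theorem, eventual strong positivity | Fredholm alternative and a maximum principle |
| Part 1 | A family of reduced operators, continuity of their spectral bounds, the non-degenerate criterion | Cramer's rule and one test function |
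| Part 2 | A continuity theorem based on Kato's perturbation theory | One test function |
| Parts 3 and 4 | Existence of eigenfunctions, weak $L^2$ limits upgraded to uniform limits (twice), a further perturbation for part 4 | One test function |

The argument also gives two additions to Theorem 1. In part 3 we obtain the rate $|s(P)-\gamma^*|\le C/\underline d$, which is optimal. The limits in parts 2–4 hold without (H2); for part 2 this is already in [15].

The lemmas of Section 2 are known in substance, and we prove them in full. Eliminating the non-dispersing components through $B_\gamma$ is taken from [15], which follows [12]. The corrector in Section 3 is a classical device of homogenization [2, 5]. Section 5 is related to [4] and [11]; its new point is a lower bound for a single diagonal entry of the matrix resolvent.

## 2. Preliminaries

We use the Fredholm alternative in this form: the sum of an invertible operator and a compact operator has closed range, whose codimension is finite and equals the dimension of the kernel.

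We also use the following standard facts about a cooperative matrix $Q$ (see [3]).

* **(M1)** $s(Q)$ is an eigenvalue with a nonnegative eigenvector. It is continuous and nondecreasing in the entries of $Q$. If $Qz\le\lambda z$ for some $z\gg0$, then $s(Q)\le\lambda$.
* **(M2)** For $\lambda>s(Q)$, the matrix $(\lambda-Q)^{-1}=\int_0^\infty e^{-\lambda t}e^{tQ}\,dt$ is nonnegative and entrywise nonincreasing in $\lambda$.
* **(M3)** A proper principal submatrix $Q'$ satisfies $s(Q')\le s(Q)$. The inequality is strict if $Q$ is irreducible.
* **(M4)** Let $z\ge0$. Then $(Qz)_i\ge0$ whenever $z_i=0$. If equality holds for all such $i$ and $Q$ is irreducible, then $z=0$ or $z\gg0$.

The last assertion holds because equality forces $q_{ij}=0$ whenever $z_i=0<z_j$.

In this section we write $\lambda_*=s(P)$.

**Lemma 3.** *Assume only (H1), and let the rates $d_i\ge0$ be arbitrary.*

*(a) $\lambda_*\in\sigma(P)$, $\lambda_*\ge\eta$, and $(\lambda-P)^{-1}$ is a positive operator for $\lambda>\lambda_*$.*

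*(b) If $u\ge0$, $u\ne0$ and $Pu\ge\lambda u$, then $\lambda_*\ge\lambda$.*

*(c) If $u\gg0$ and $Pu\le\lambda u$, then $\lambda_*\le\lambda$.*

*Proof.* Choose $c$ so that $A(x)+cI$ is nonnegative for all $x$. Then $T=P+c$ is positive, and its spectral radius is $r=\lim_n\|T^n\mathbf 1\|^{1/n}$.

(a) For complex $\mu$ with $|\mu|>r$, the Neumann series gives
$$
|(\mu-T)^{-1}f|\le(|\mu|-T)^{-1}|f|.
$$
The resolvent is unbounded as $\mu$ approaches a spectral point of modulus $r$. Hence it is also unbounded as $\mu\downarrow r$. So $r\in\sigma(T)$, and $\lambda_*=r-c\in\sigma(P)$. The same series shows that $(\lambda-P)^{-1}$ is positive for $\lambda>\lambda_*$. Finally, $(T^n\mathbf 1)(x)\ge(A(x)+cI)^n\mathbf 1$ gives $r\ge H(x)+c$ for every $x$.

(b) If $\lambda>\lambda_*$, then $u=(\lambda-P)^{-1}(\lambda-P)u\le0$, a contradiction.

(c) We have $0\le T^nu\le(\lambda+c)^nu$, and $\mathbf 1$ is at most a multiple of $u$. Hence $r\le\lambda+c$. ∎

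**Lemma 4.** *Assume (H1)–(H3) and $d_1>0$. If $\lambda_*>\eta$, then $\lambda_*$ is an isolated, algebraically simple eigenvalue with an eigenfunction $\varphi\gg0$. The range of $P-\lambda_*$ has codimension one.*

*Proof.* We begin with two observations.

(i) *If $u\ge0$, $u\ne0$ and $Pu\le\lambda u$ for some $\lambda$, then $u\gg0$.*

Indeed, if $u_i(x)=0$, then $(Ku)_i(x)$ and $(Au)_i(x)$ are nonnegative with nonpositive sum, so both vanish. By (M4), at each point either $u(x)=0$ or $u(x)\gg0$. If $u(x)=0$, then $(Ku)_1(x)=0$. By (H3), $u_1$ vanishes near $x$, and hence so does $u$. The zero set of $u$ is thus open and closed in the connected set $\overline\Omega$, so it is empty.

(ii) *No $z\ge0$ satisfies $(P-\lambda_*)z\gg0$.*

Otherwise $z\neq0$ and $Pz\ge(\lambda_*+\varepsilon)z$ for some $\varepsilon>0$, contrary to Lemma 3(b).

Since $\lambda_*>\eta$, multiplication by $A-\lambda_*$ is invertible on $X$. The Fredholm alternative therefore applies to $P-\lambda_*=(A-\lambda_*)+K$. By Lemma 3(a), the kernel of this operator is nontrivial.

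Let $u\ne0$ be any real element of the kernel. Positivity of $P+c$ gives $f:=(P-\lambda_*)|u|\ge0$. Suppose $f\ne0$, and let $R=(\lambda_*+1-P)^{-1}$, a positive operator. Then (i), with $\lambda=\lambda_*+1$, gives $Rf\gg0$. Since $Rf=(P-\lambda_*)R|u|$, this contradicts (ii).

So $f=0$, and $|u|\gg0$ by (i). In particular, evaluation of the first component at a fixed point is injective on the kernel. The kernel is therefore spanned by one function $\varphi\gg0$, and the range $Y$ is closed of codimension one.

If $(P-\lambda_*)z=\varphi$, then adding a large multiple of $\varphi$ to $z$ contradicts (ii). Thus $X=\mathbb R\varphi\oplus Y$, and $P-\lambda_*$ maps $Y$ bijectively onto itself. Hence $\lambda_*$ is isolated and algebraically simple. ∎

**Corollary 5.** *The kernel of $L_i$ is spanned by a function $p_i\gg0$ with $\int_\Omega p_i=1$. The range of $L_i$ is $\{f\in C(\overline\Omega):\int_\Omega f=0\}$.*

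*Proof.* Fubini's theorem gives $\int_\Omega L_i\phi=0$ for every $\phi$. So $L_i$ is not onto, and $s(L_i)\ge0>\max(-\chi_i)$. Apply Lemma 4 with one component, rate $1$ and $M=0$. It shows that $s(L_i)$ is a simple eigenvalue with an eigenfunction $p_i\gg0$. Integrating $L_ip_i=s(L_i)p_i$ gives $s(L_i)=0$. The range of $L_i$ then has codimension one and lies in the stated hyperplane, so the two coincide. ∎

## 3. Large dispersal

### Proof of Theorem 2

Write $b=\beta(\gamma)$. By (M1), there is $v\ge0$, $v\ne0$, with $\tilde B_\gamma v=bv$. Define $w=(w^1,w^2)\in X$ by
$$
w^1=(v_ip_i)_{i\le l_1},\qquad w^2=(\gamma-M_{22})^{-1}M_{21}w^1 .
$$
This function is nonnegative and does not depend on the rates. Since $Mw=(B_\gamma w^1,\gamma w^2)$, we have
$$
\int_\Omega(Mw)_i=bv_i=b\int_\Omega w_i\quad(i\le l_1),\qquad\quad (Mw)_i=\gamma w_i\quad(i>l_1). \tag{2}
$$

*Step 1: $w\gg0$.* Suppose $w_i(x)=0$. If $i>l_1$, then $(Mw)_i(x)=0$ by (2). If $i\le l_1$, then $v_i=0$ and $w_i\equiv0$. In that case $(Mw)_i$ is continuous, nonnegative by (M4), and has integral zero by (2), so it vanishes identically. Since $w(x)\ne0$ for every $x$, (M4) gives $w\gg0$.

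*Step 2: $\eta\le\gamma$.* For $i>l_1$ we have $(Aw)_i=\gamma w_i$. For $i\le l_1$ and large $\underline d$,
$$
(Aw)_i=(Mw)_i-d_i\chi_iw_i\le\gamma w_i\quad\text{on }\overline\Omega .
$$
By (M1), $H(x)\le\gamma$ for all $x$.

*Step 3: the test function.* By (2) and Corollary 5, there are continuous functions $\phi_i$, independent of the rates, with
$$
L_i\phi_i=bw_i-(Mw)_i\qquad(i\le l_1).
$$
Put
$$
u=w+z,\qquad z=\Big(\frac{\phi_1}{d_1},\dots,\frac{\phi_{l_1}}{d_{l_1}},0,\dots,0\Big)^T .
$$
Let $\Lambda$ be the diagonal matrix whose first $l_1$ diagonal entries are $b$ and whose others are $\gamma$. Since $L_iw_i=0$ for $i\le l_1$,
$$
Pu=\Lambda w+Mz=\Lambda u+(M-\Lambda)z .
$$
Now $\|z\|=O(1/\underline d)$. So for large $\underline d$ we have $u\ge w/2\gg0$ and $|(M-\Lambda)z|\le(C/\underline d)\,u$. Therefore
$$
\Big(\min\{\gamma,b\}-\frac C{\underline d}\Big)u\ \le\ Pu\ \le\ \Big(\max\{\gamma,b\}+\frac C{\underline d}\Big)u ,
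$$
and Lemma 3(b),(c) gives (1). ∎

### Proof of Theorem 1, part 3

The function $\beta(\gamma)-\gamma$ is continuous, strictly decreasing, and tends to $-\infty$ as $\gamma\to\infty$. It is positive near $\eta_{22}$ because $\beta_0>\eta_{22}$. So it has a unique zero $\gamma^*$. Taking $\gamma=\gamma^*$ in (1) gives
$$
|s(P)-\gamma^*|\le C/\underline d\qquad\text{for large }\underline d. \tag{3}
$$
Now fix any $\gamma\in(\eta_{22},\gamma^*)$. For large $\underline d$, Theorem 2 and (3) give $\eta\le\gamma<s(P)$. By Lemma 4, $P$ has a principal eigenvalue. ∎

### Proof of Theorem 1, part 4

For every $\gamma>\eta_{22}$ we have $\beta(\gamma)\le\beta_0\le\eta_{22}<\gamma$. So (1) gives $\limsup_{\underline d\to\infty}s(P)\le\gamma$. On the other hand, $s(P)\ge\eta\ge\eta_{22}$ by Lemma 3(a) and (M3). Let $\gamma\downarrow\eta_{22}$. ∎

## 4. Small dispersal

### Proof of Theorem 1, part 2

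Lemma 3(a) and (M1) give
$$
s(P)\ge\eta\ge\kappa-\max_i d_i\|\chi_i\|_\infty .
$$
For the upper bound, fix $\gamma>\kappa$ and put $u=(\gamma-M)^{-1}\mathbf 1$. A nonnegative invertible matrix has no zero row, so $u\gg0$. When all the rates are small,
$$
(Pu)_i=\gamma u_i-1+d_iL_iu_i\le\gamma u_i .
$$
Then $s(P)\le\gamma$ by Lemma 3(c). Let $\gamma\downarrow\kappa$. ∎

## 5. The non-integrability criterion

### Proof of Theorem 1, part 1

By Lemma 4, it suffices to prove $s(P)>\eta$.

Let $A'(x)$ be $A(x)$ with its first row and column deleted. By (M3), $s(A'(x))<H(x)\le\eta$. So $|\det(\lambda-A'(x))|$ has a positive minimum for $(\lambda,x)$ in the compact set $[\eta,\eta+1]\times\overline\Omega$. (If $l=1$, this determinant is $1$.) On the same set,
$$
|\det(\lambda-A(x))|\le C(\lambda-H(x)),
$$
because $H(x)$ is one eigenvalue of $A(x)$ and the others are uniformly bounded.

For $\eta<\lambda\le\eta+1$, let $g_\lambda(x)$ be the $(1,1)$ entry of $(\lambda-A(x))^{-1}$. It is nonnegative by (M2), so Cramer's rule gives
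$$
g_\lambda(x)=\frac{|\det(\lambda-A'(x))|}{|\det(\lambda-A(x))|}\ \ge\ \frac{c_0}{\lambda-H(x)}, \tag{4}
$$
with $c_0>0$ independent of $\lambda$ and $x$.

By (H3) and uniform continuity, there are $\delta,\rho>0$ such that $d_1k_1(x,y)\ge\delta$ whenever $|x-y|\le\rho$. Take a finite continuous partition of unity on $\overline\Omega$ whose members have supports of diameter at most $\rho$.

By hypothesis and monotone convergence, $\int_\Omega(\lambda-H)^{-1}\to\infty$ as $\lambda\downarrow\eta$. Hence $\int_\Omega\theta\,(\lambda-H)^{-1}$ is unbounded as $\lambda\downarrow\eta$ for some member $\theta$ of the partition. By (4), we can fix $\lambda>\eta$ with
$$
\delta\int_\Omega\theta g_\lambda\ge1 .
$$

Let $e_1$ be the first coordinate vector, and put
$$
u(x)=\theta(x)\,(\lambda-A(x))^{-1}e_1 .
$$
Then $u\ge0$ and $u_1=\theta g_\lambda\not\equiv0$. We have $Ku\ge0$ everywhere, and on the support of $\theta$,
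$$
(Ku)_1\ge\delta\int_\Omega\theta g_\lambda\ge1\ge\theta .
$$
Thus $(P-\lambda)u=Ku-\theta e_1\ge0$. Lemma 3(b) gives $s(P)\ge\lambda>\eta$. ∎

This completes the proof of Theorem 1.

## 6. Two complements

Neither result in this section is needed above.

**The rate in (3) is optimal.** Take $l=l_1=1$, $|\Omega|=1$, $k_1\equiv1$ and $d_1=d$. Let $M=m(x)$ with $\int_\Omega m=0$ and $m\not\equiv0$. Then $p_1=1$ and $\gamma^*=0$. For large $d$, the principal eigenpair satisfies $(d+\lambda_*-m)\varphi=d\int_\Omega\varphi$, and $\lambda_*=O(1/d)$ by (3). Hence
$$
1=\int_\Omega\frac{d}{d+\lambda_*-m}=1-\frac{\lambda_*}d+\frac1{d^2}\int_\Omega m^2+O(d^{-3}),
$$
so $s(P)=d^{-1}\int_\Omega m^2+O(d^{-2})$.

**Proposition 6.** *The limits in parts 2, 3 and 4 of Theorem 1 hold without (H2).*

*Proof.* Corollary 5 and the proof of part 2 do not require (H2). For parts 3 and 4, the arguments of Section 3 apply once we show, for each $\gamma>\eta_{22}$ and $b=\beta(\gamma)$, that
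$$
\min\{\gamma,b\}\le\liminf_{\underline d\to\infty}s(P)\le\limsup_{\underline d\to\infty}s(P)\le\max\{\gamma,b\}.
$$

For the upper bound, add $\varepsilon>0$ to every entry of $M$. This makes $M$ irreducible. It does not decrease $s(P)$, by the formula for $r$ in the proof of Lemma 3. For small $\varepsilon$ the new $\eta_{22}$ is still less than $\gamma$, and the new $\beta(\gamma)$ tends to $b$ as $\varepsilon\to0$. Apply Theorem 2 and let $\varepsilon\to0$.

For the lower bound, take $v$, $w$, $\phi_i$ and $z$ as in Section 3. When $v_i=0$, Step 1 shows without (H2) that $(Mw)_i\equiv0$, so we choose $\phi_i=0$. Put
$$
u^1=w^1+z^1,\qquad u^2=(\gamma-M_{22})^{-1}M_{21}u^1 .
$$
For large $\underline d$ we have $u\ge0$ and $u\ne0$, and there are three kinds of component.

* If $i>l_1$, then $(Pu)_i=\gamma u_i$.
* If $i\le l_1$ and $v_i=0$, then $u_i\equiv0$ and $(Pu)_i\ge0$.
* If $i\le l_1$ and $v_i>0$, then $(Pu)_i=bu_i+((B_\gamma-b)z^1)_i\ge(b-C/\underline d)\,u_i$.

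Lemma 3(b) gives $s(P)\ge\min\{\gamma,\,b-C/\underline d\}$. ∎
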